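\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\DeclareMathOperator{\rad}{rad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{korselt}{Korselt's Criterion}
\title{COUNTING RADIMICHAEL NUMBERS ONE PRIME AT A TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A composite integer $n$ is called a radimichael number if $\rad(\varphi(n))$ divides $n-1$, a condition weaker than those of Lehmer and Carmichael. McNew proved that there are at most $x^{1-(1+o(1))\log\log\log x/\log\log x}$ such numbers up to $x$. We give a simpler proof, with no division into cases, which needs only one Euler product and Mertens' upper bound for the sum of the reciprocals of the primes. The same method bounds the count of radimichael numbers with any fixed number of prime factors by $x^{2/3+o(1)}$.
\end{abstract}

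\maketitle

\section{Introduction}
In 1932 Lehmer \cite{Lehmer} raised the question of whether $\varphi(n)\mid n-1$, where $\varphi$ is Euler's function, forces an integer $n>1$ to be prime. A composite solution would be a Carmichael number, that is, a composite $n$ dividing $a^n-a$ for all integers $a$. These numbers can be recognized from their factorizations.

\begin{korselt}
The Carmichael numbers are exactly the squarefree composite $n$ such that $p-1\mid n-1$ for all primes $p\mid n$.
\end{korselt}

Write $C(x)$ for their counting function. Refining an argument of Erd\H{o}s \cite{Erdos}, Pomerance \cite{Pom81} (see also \cite{Pom89}) showed that
\begin{equation}\label{car}
C(x)\le x^{1-(1+o(1))\log\log\log x/\log\log x}\qquad(x\to\infty),
\end{equation}
and conjectured that equality holds. Alford, Granville and Pomerance \cite{AGP} proved that $C(x)\to\infty$. The recent preprint \cite{Granville}, following work of Kohlmeyer, Kruer, Howe and Huffman, gives a proof that $C(x)=x^{1-o(1)}$, and derives equality in \eqref{car} from a conjecture on smooth shifted primes.

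Grau and Oller-Marc\'en \cite{Grau} relaxed Lehmer's condition by asking only that $\varphi(n)$ divide some power of $n-1$. Equivalently, $\kappa(n)\mid n-1$, where $\kappa(n)=\rad(\varphi(n))$ is the largest squarefree divisor of $\varphi(n)$. We write $\mathbb{K}(x)$ for the set of composite solutions $n\le x$, and $K(x)$ for its size. These \emph{radimichael numbers} include all the Carmichael numbers and, by work of McNew and Wright \cite{MW}, infinitely many others. Nevertheless, McNew \cite[Theorem 1]{McNew} proved that \eqref{car} remains true with $K(x)$ in place of $C(x)$.

McNew's proof, the only earlier one we know, is modeled on Pomerance's. After discarding small $n$, it treats those with a large prime factor using the distribution of squarefull numbers. Each remaining $n$ has a divisor $d$ in a prescribed interval, and these divisors are sorted by the value of $\kappa(d)$. The main step is then a uniform bound for the number of $d\le t$ with $\kappa(d)=c$, which is proved with two nested Euler products and inserted by partial summation.

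In Section \ref{sec:upper} we choose the divisor $d$ according to the size of $d\kappa(d)$ instead. One rule then covers every $n$, and the resulting sum can be estimated one prime at a time. This removes the division into cases, the count of squarefull numbers, the sorting by $\kappa(d)$, the uniform bound for $\kappa(d)=c$, and all partial summation. The only fact we need about the distribution of primes is Mertens' bound
\begin{equation}\label{mertens}
\sum_{q\le y}\frac1q\ll\log\log y\qquad(y\ge3).
\end{equation}
Here and below, $p$ and $q$ denote primes. Section \ref{sec:fixed} applies the same method to improve a second bound from \cite{McNew}.

\section{The Upper Bound}\label{sec:upper}
Several ingredients are inherited from \cite{Erdos,Pom81,Pom89,McNew}: the congruences \eqref{cong}, Rankin's device of an exponent $r$ slightly below $1$, and the replacement of $p-1$ by an arbitrary integer. Adjoining primes until a modulus becomes large is familiar from Pinch's searches for Carmichael numbers \cite{Pinch}. A cutoff of this kind, with Rankin weights on the modulus, also appears in a recent preprint on Giuga's conjecture \cite{Giuga}. The simplification offered here is the direct passage from the congruences to the inequality \eqref{key}.

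\begin{theorem}[McNew]\label{Main}
Let $L(x)=\exp\left(\log x\,\frac{\log\log\log x}{\log\log x}\right)$. As $x\to\infty$, we have
\[K(x)\le\frac{x}{L(x)^{1+o(1)}}.\]
\end{theorem}

\begin{proof}
Put $h(d)=d\kappa(d)$. If $p\nmid d$, then $\varphi(dp)=\varphi(d)(p-1)$, so
\begin{equation}\label{step}
\frac{h(dp)}{h(d)}=p\prod_{\substack{q\mid p-1\\ q\nmid\varphi(d)}}q\ \le\ h(p).
\end{equation}

Let $n\in\mathbb{K}(x)$. Then $n$ is coprime to $\varphi(n)$, and hence squarefree. For each $d\mid n$ we have
\begin{equation}\label{cong}
n\equiv0\pmod d,\qquad n\equiv1\pmod{\kappa(d)}.
\end{equation}
The two moduli are coprime, so $d$ determines $n$ modulo $h(d)$. When $d$ is a prime $p$, the integer $p$ satisfies both congruences as well. Thus $h(p)$ divides $n-p>0$, and so $h(p)<n$.

Start with a prime factor $p_0$ of $n$ for which $h(p_0)$ is largest, and multiply in the other prime factors one at a time. The value of $h$ begins below $n$ and ends at $h(n)\ge n$, and by \eqref{step} it grows by a factor of at most $h(p_0)$ at each step. Stopping just before it reaches $n$, we obtain a divisor $d=p_0p_1\cdots p_j$ of $n$, with $j\ge0$, such that
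\[h(d)<n\le h(d)h(p_0).\]

A residue class modulo $H$ has at most $T/H$ members in $(H,T]$. So for any $r\in[0,1]$, the number of $n\in\mathbb{K}(x)$ leading to a given pair $(p_0,d)$ is at most
\[\min\left\{\frac{x}{h(d)},\,h(p_0)\right\}\le\left(\frac{x}{h(d)}\right)^{r}h(p_0)^{1-r}.\]
Since $p_1,\dots,p_j$ can be ordered in $j!$ ways,
\[K(x)\le x^r\sum_{j\ge0}\frac1{j!}\sum_{p_0,\dots,p_j}\frac{h(p_0)^{1-r}}{h(p_0\cdots p_j)^r},\]
where the inner sum is over ordered tuples of distinct primes with product at most $x$. Define
\[S_r(d)=\sum_{p\nmid d}\left(\frac{h(d)}{h(dp)}\right)^r,\qquad W=\max_{d\le x}S_r(d).\]
For $j\ge1$, summing $h(p_0\cdots p_j)^{-r}$ over $p_j$ gives at most $Wh(p_0\cdots p_{j-1})^{-r}$. We sum in turn over $p_j,p_{j-1},\dots,p_1$, and find that
\begin{equation}\label{key}
K(x)\le x^r\sum_{j\ge0}\frac{W^j}{j!}\sum_{p_0}h(p_0)^{1-2r}=x^re^{W}S_{2r-1}(1).
\end{equation}
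One estimate handles both $W$ and $S_{2r-1}(1)$.

\begin{lemma}\label{euler}
For all $r>1/2$ and all positive integers $d$,
\[S_r(d)\le\exp\Bigg(4\zeta(2r)+4\sum_{q\mid\varphi(d)}q^{-r}\Bigg).\]
\end{lemma}

We first deduce the theorem. Let $x$ be large and $1/2<r\le1$. If $d\le x$, then $\varphi(d)$ has at most $2\log x$ prime factors, so those exceeding $\log x$ contribute at most $2(\log x)^{1-r}$ to the sum in the lemma. Hence, by \eqref{mertens},
\begin{equation}\label{primesum}
\sum_{q\mid\varphi(d)}q^{-r}\le(\log x)^{1-r}\Bigg(2+\sum_{q\le\log x}\frac1q\Bigg)\ll(\log x)^{1-r}\log\log\log x.
\end{equation}
Fix $\epsilon\in(0,1)$ and take
\[r=1-(1-\epsilon)\frac{\log\log\log x}{\log\log x}.\]
Then $x^r=x/L(x)^{1-\epsilon}$ and $(\log x)^{1-r}=(\log\log x)^{1-\epsilon}$, so the right side of \eqref{primesum} is $o(\log\log x)$. Since $r\to1$, the lemma gives
\[S_{2r-1}(1)\ll1\qquad\text{and}\qquad W\le(\log x)^{o(1)}=o(\log L(x)).\]
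Now \eqref{key} shows that $K(x)\le x/L(x)^{1-\epsilon+o(1)}$. As $\epsilon$ is arbitrary, this is the assertion of the theorem.

Finally we prove Lemma \ref{euler}. Insert the identity in \eqref{step} into $S_r(d)$, bound $p^{-r}$ by $(p-1)^{-r}$, and let $a=p-1$ run over all positive integers. The summand is then multiplicative in $a$, so
\begin{align*}
S_r(d)&\le\sum_{a=1}^\infty a^{-r}\prod_{\substack{q\mid a\\ q\nmid\varphi(d)}}q^{-r}\\
&=\prod_{q\mid\varphi(d)}\left(1+\frac1{q^r-1}\right)\prod_{q\nmid\varphi(d)}\left(1+\frac{q^{-r}}{q^r-1}\right).
\end{align*}
We have $1/(q^r-1)\le4q^{-r}$, because $q^r>\sqrt2>4/3$. The lemma follows on applying $1+t\le e^t$ to each factor.
\end{proof}

\section{Bounds for a Fixed Number of Prime Factors}\label{sec:fixed}
Let $K_k(x)$ be the number of $n\in\mathbb{K}(x)$ having exactly $k$ prime factors. McNew \cite[Theorems 2 and 3]{McNew} showed that $K_k(x)\ll x^{1-1/(2k)}$ for $k\ge2$, and that $K_2(x)\le x^{1/2+o(1)}$. For Carmichael numbers with a fixed number of prime factors, Granville and Pomerance \cite{GP} obtained the bound $x^{2/3+o(1)}$. Lemma \ref{euler} extends their exponent to $K_k(x)$, which improves McNew's bound for every fixed $k\ge3$.

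\begin{theorem}\label{fixed}
As $x\to\infty$, we have $K_k(x)\le x^{2/3+o(1)}$, uniformly for $2\le k\le\sqrt{\log x}$.
\end{theorem}

\begin{proof}
It is enough to count $n>x^{2/3}$. Each such $n\in\mathbb{K}(x)$ has a divisor $d$ with
\[x^{2/3}<h(d)\le x^{4/3}.\]
Indeed, if some $p\mid n$ has $h(p)>x^{2/3}$, we may take $d=p$, since $h(p)<n$. Otherwise we multiply the prime factors of $n$ together until $h$ first exceeds $x^{2/3}$, and use \eqref{step}.

Fix $\epsilon\in(0,1/2)$, put $r=1/2+\epsilon$, and define $W$ as before. By \eqref{cong}, the number of $n\in\mathbb{K}(x)$ divisible by a given such $d$ is at most
\[1+\frac{x}{h(d)}\le\frac{2x^{2/3}}{h(d)^{1/2}}\le\frac{2x^{2/3+2\epsilon}}{h(d)^r}.\]
Here $d\le x$ is a product of at most $k$ distinct primes. Summing over these one at a time, as in \eqref{key}, gives
\[K_k(x)\le x^{2/3}+2x^{2/3+2\epsilon}\sum_{j=1}^k\frac{W^j}{j!}.\]
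Lemma \ref{euler} and \eqref{primesum} show that $W\le\exp(o(\sqrt{\log x}))$, so the last sum is at most $x^{o(1)}$ for $k\le\sqrt{\log x}$. Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen \textbf{4} (1956), 201--206.

\bibitem{Granville} A. Granville with Claude, \emph{The number of Carmichael numbers up to $x$}, preprint (2026), arXiv:2612.25606.

\bibitem{GP} A. Granville and C. Pomerance, \emph{Two contradictory conjectures concerning Carmichael numbers}, Math. Comp. \textbf{71} (2002), 883--908.

\bibitem{Grau} J. M. Grau and A. M. Oller-Marc\'en, \emph{On $k$-Lehmer numbers}, Integers \textbf{12} (2012), A37.

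\bibitem{Lehmer} D. H. Lehmer, \emph{On Euler's totient function}, Bull. Amer. Math. Soc. \textbf{38} (1932), 745--751.

\bibitem{McNew} N. McNew, \emph{Radically weakening the Lehmer and Carmichael conditions}, Int. J. Number Theory \textbf{9} (2013), 1215--1224; arXiv:1210.2001.

\bibitem{MW} N. McNew and T. Wright, \emph{Infinitude of $k$-Lehmer numbers which are not Carmichael}, arXiv:1508.05547.

\bibitem{Pinch} R. G. E. Pinch, \emph{The Carmichael numbers up to $10^{18}$}, arXiv:math/0604376.

\bibitem{Pom81} C. Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

\bibitem{Pom89} C. Pomerance, \emph{Two methods in elementary analytic number theory}, Number Theory and Applications (Banff, AB, 1988), Kluwer, Dordrecht, 1989, 135--161.

\bibitem{Giuga} \emph{Size and counting bounds for Giuga's primality conjecture}, preprint (2026), arXiv:2612.08266.
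\end{thebibliography}
\end{document}
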